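\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Instability of the plane diode with a decreasing emission profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov--Poisson model of a plane diode has exactly one stationary solution when the cathode emits a decreasing function of the velocity. We prove that this solution need not be stable. For every applied voltage, we construct a smooth nonincreasing emission profile whose stationary solution has arbitrarily many growing modes and is nonlinearly unstable. The growing modes persist for all nearby profiles, including strictly decreasing ones. We also construct smooth nonincreasing profiles for which the diode has a time periodic solution, although the emission and the voltage are constant.
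\end{abstract}

\section{Introduction}

This paper deals with the stability of the steady flow of electrons across a plane diode. A cathode emits electrons towards a parallel anode held at a fixed voltage. When the emission is strong, the charge in flight builds a potential barrier, the virtual cathode, which sends the slow electrons back and limits the current. For thermal emission, the steady regime was computed a century ago \cite{Langmuir}. In normalized units, the density $f(t,x,v)\geq0$ of the electrons and the potential $\phi(t,x)$ solve
\begin{align}
&\partial_tf+v\partial_xf+E\partial_vf=0,\qquad (x,v)\in(0,1)\times\RR,\label{vlasov}\\
&E=\partial_x\phi,\qquad \partial_{xx}\phi=\int_\RR f\dd v.\label{poisson}
\end{align}
Both electrodes absorb the electrons that reach them, and only the cathode $x=0$ emits:
\begin{equation}\label{bc}
f(t,0,v)=g(v)\ \ (v>0),\qquad f(t,1,v)=0\ \ (v<0),\qquad \phi(t,0)=0,\quad\phi(t,1)=V.
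\end{equation}
The voltage $V\in\RR$ and the emission profile $g$ are given, and $g$ is always nonincreasing. This covers the half-Maxwellian and Fermi--Dirac laws. It also covers every isotropic source: if electrons are emitted in three dimensions with a density $g_3(|v|)$, their normal velocity has the density $g(v)=2\pi\int_v^\infty g_3(r)r\dd r$.

The stationary problem was solved by Greengard and Raviart \cite{GR}. They proved that the solution is unique for decreasing profiles, and that uniqueness can fail for a monoenergetic beam. Weak solutions of the time dependent problem were constructed in \cite{BA}. Uniqueness and regularity were studied by Guo, Shu and Zhou \cite{GSZ} and by Bostan \cite{Bostan}. Periodic solutions driven by periodic boundary data were obtained in \cite{BP}.

This leaves the question of whether the unique stationary solution is stable for every decreasing profile. We know of no earlier answer, and there are good reasons to expect a positive one. In a closed system, an equilibrium which is a decreasing function of the energy is stable \cite{Gardner,Penrose}. Ben Abdallah and Dolbeault \cite{BD} found a Lyapunov functional for open systems in which one and the same decreasing function of the energy is injected on the whole boundary. Monoenergetic beams have unstable steady states and oscillating virtual cathodes, but simulations show that a thermal spread damps the oscillations \cite{BB,RS}. The diode is known to have a negative resistance at some frequencies, which produces oscillations once an external resonator is connected \cite{LB}. Finally, asymptotic stability has been proved for several kinetic models with absorbing walls, under smallness assumptions \cite{GHM,Kim,STZ,Badsi}. None of these results decides the question. In particular \cite{BD} does not apply, because the anode emits nothing.

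We show that the answer is negative at every voltage, including $V=0$. Theorem \ref{thm:linear} gives an open set of nonincreasing profiles with as many growing modes as we wish. Theorem \ref{thm:nonlinear} gives nonlinear instability, and also time periodic solutions. Our profiles have two steps. A low step of fast electrons acts as a uniform background charge. A high step of slow electrons ends just above the barrier, so that its fastest electrons stay near the top of the barrier for a long time $T$. As in \cite{GHM,Badsi}, we integrate along the characteristics back to the boundary and obtain a closed equation with delay for the perturbation. Instead of bounding its kernel, we compute it in the limit $T\to\infty$. To leading order in a wide gap, a modulation of the current with frequency $\omega$ comes back after one passage with its amplitude multiplied by
\[
\frac{\sqrt{1+4\omega^2}}{1+\omega^2}.
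\]
This exceeds $1$ for $0<\omega<\sqrt2$. We then obtain eigenvalues by the scaling used for equations with a large delay \cite{LWY}. Throughout, we describe $f$ by its level curves, as in the water-bag model \cite{BF}.

Section \ref{sec:stat} recalls the stationary theory and introduces our family of profiles. Section \ref{sec:lin} is devoted to linear instability. The dispersion relation is derived in Section \ref{sec:disp}, and its limit is identified and solved in Sections \ref{sec:limit} and \ref{sec:explicit}. In Section \ref{sec:nonlin} we reduce the nonlinear system to an equation for the field, and we construct the escaping and periodic solutions.

\section{The stationary solution}\label{sec:stat}

A profile $g:(0,\infty)\to[0,\infty)$ is called \emph{admissible} if it is nonincreasing, bounded and integrable, and if $g(v)>0$ for some $v$ with $v^2>-2V$. The last condition says that some electrons have enough energy to reach the anode. We write $g(v)=\nu((v,\infty))$, where $\nu=-g'$ is a nonnegative measure of mass $|\nu|=\sup g$.

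\begin{definition}
A stationary solution is a pair $(f,\phi)\in L^\infty\times W^{2,\infty}(0,1)$, with $f\ge0$, which satisfies \eqref{poisson} and $\phi(0)=0$, $\phi(1)=V$, and such that along almost every characteristic $f$ equals the value given by \eqref{bc} at the entrance point.
\end{definition}

Part a) of the next statement is due to Greengard and Raviart \cite{GR}. We include a short proof, which also gives part b).

\begin{proposition}[The stationary solution]\label{prop:stat}
Let $g$ be admissible.
\begin{itemize}
\item[a)] There is a unique stationary solution $(f^\infty,\phi^\infty)$, and $\phi^\infty$ is strictly convex. If $m=\phi^\infty(x_*)$ is its minimum, then
\begin{equation}\label{finf}
f^\infty(x,v)=g\big(\sqrt{v^2-2\phi^\infty(x)}\big)\mathbf 1_{v>w_*(x)},\qquad
w_*(x)=\sgn(x-x_*)\sqrt{2(\phi^\infty(x)-m)}.
\end{equation}
\item[b)] If $g_n\to g$ in $L^1$, with $g_n$ admissible and uniformly bounded, then $\phi_n^\infty\to\phi^\infty$ uniformly.
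\end{itemize}
\end{proposition}

\begin{proof}
The potential $\phi$ of a stationary solution is convex. Conservation of energy therefore gives \eqref{finf}, with $x_*$ the first minimum point. Put $m_0=\min(0,V)$ and $m_g=-\frac12\sup\{v^2:g(v)>0\}<m_0$. If $m\le m_g$, then $\phi'(x_*)=0$ and $f=0$ to the right of $x_*$. This gives $V=m$, which is absurd. Hence $m>m_g$. At the point where $\phi=m+\eta$, to the right ($+$) or to the left ($-$) of $x_*$, the density is then
\[
\rho_\pm(\eta,m)=\int_{\pm\sqrt{2\eta}}^\infty g\big(\sqrt{v^2-2\eta-2m}\big)\dd v>0 .
\]
With $d=\phi'(x_*)^2$, the distance from this point to $x_*$ is
\[
L_\pm(\eta;m,d)=\int_0^\eta\Big(d+2\int_0^{\eta'}\rho_\pm(\eta'',m)\dd\eta''\Big)^{-1/2}\dd\eta'.
\]
We have $d=0$ unless $m=m_0$. So stationary solutions correspond to the solutions of
\[
L_-(-m;m,d)+L_+(V-m;m,d)=1
\]
on the curve $\{m_g<m\le m_0,\ d=0\}\cup\{m=m_0,\ d\geq0\}$, which we parametrize by $m+d$. The left-hand side is continuous. It is strictly decreasing as long as it is positive, because $\rho_\pm$ is nondecreasing in $m$. It tends to $0$ as $d\to\infty$. It tends to $\infty$ as $m\to m_g$, since $\rho_+\to0$ if $m_g$ is finite, and $\rho_+\le\|g\|_{L^1}$ in any case. This proves a).

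Under the assumptions of b), the functions $L_\pm$ converge locally uniformly. By strict monotonicity the roots $(m_n,d_n)$ converge, and so do the potentials.
\end{proof}

Set $E^\infty=\partial_x\phi^\infty$ and $u_*=\sqrt{-2m}$. Formula \eqref{finf} can be written as
\begin{equation}\label{layers}
f^\infty(x,v)=\int\mathbf 1_{w_u^-(x)<v<w_u^+(x)}\dd\nu(u),\qquad w_u^+=\sqrt{u^2+2\phi^\infty}.
\end{equation}
If $u\ge u_*$, the layer extends over $[0,1]$ and $w_u^-=w_*$. If $u<u_*$, it ends at the first zero $x_u$ of $w_u^+$, and $w_u^-=-w_u^+$. Each of these \emph{contours} satisfies $ww'=E^\infty$. We call $w_*$ the separatrix.

We say that $g$ is \emph{regular} if $0<x_*<1$ and $\nu$ has compact support in $(u_*,\infty)$. Let then $\pi$ be the image of $\nu$ under $u\mapsto p=\sqrt{u^2-u_*^2}$, the speed at the top of the barrier. The density is $r(w_*)$, and the first integral of the Poisson equation reads
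\begin{equation}\label{theta}
w_*'=\Theta(w_*),\qquad \Theta(w)^2=2\int_0^1r(\sigma w)\sigma\dd\sigma,\qquad r(w)=\int\big(\sqrt{p^2+w^2}-w\big)\dd\pi(p).
\end{equation}
Thus for a regular profile all contours are smooth, $w_*'>0$, and $w_u^+=\sqrt{p^2+w_*^2}$ is bounded below uniformly in $u\in\supp\nu$.

\subsection{A family of regular profiles}\label{sec:family}

Fix $A,B>0$ and a probability measure $\chi$ on $[0,1]$. For $0<\delta<1/2$ define $\pi_\delta$ by
\[
\int\psi\dd\pi_\delta=\int_0^1\Big[\psi(\delta+\delta^2\sigma)+\delta\,\psi(\delta^{-1}+\sigma)\Big]\dd\chi(\sigma).
\]
It has a slow part of mass $1$ and a fast part of mass $\delta$. Let $\Theta_\delta$ be given by \eqref{theta}. Solve $w_*'=\Theta_\delta(w_*)$ with $w_*(0)=0$, and let $I_\delta$ be the interval on which $w_*$ goes from $-A$ to $B$. Let $\nu_\delta$ be the image of $\pi_\delta$ under $p\mapsto\sqrt{p^2+A^2}$, and let $g_\delta$ be the associated profile. Then $\phi=(w_*^2-A^2)/2$ is the stationary potential for $g_\delta$ in the gap $I_\delta$, with voltage $(B^2-A^2)/2$. The profile $g_\delta$ is regular. It is $C^\infty$ if $\chi$ has a density in $C_c^\infty(0,1)$, and it is a sum of two steps if $\chi$ is a Dirac mass.

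If $I_\delta=[x_0,x_0+L]$ and $k>0$, the transformation
\[
(f,\phi)\longmapsto\big(kL^2f(kLt,x_0+Lx,v/k),\ k^2\phi(kLt,x_0+Lx)\big)
\]
maps solutions in $I_\delta$ to solutions in $[0,1]$, and multiplies the voltage by $k^2$. To treat a given $V$, we may therefore work in $I_\delta$ with any $A,B$ such that $\sgn(B-A)=\sgn V$. To compare different values of $\delta$, we identify functions on $I_\delta$ with functions of $w=w_*(x)\in[-A,B]$. Then $\mathrm dx=\mathrm dw/\Theta_\delta(w)$.

\section{Linear instability}\label{sec:lin}

A number $s$ with $\re s>0$ is an \emph{unstable eigenvalue} if there are a continuous function $e\neq0$ and a finite measure $F$, with no incoming flux, such that
\begin{equation}\label{linearized}
(s+v\partial_x+E^\infty\partial_v)F=-e\,\partial_vf^\infty,\qquad e'=\int_\RR F\dd v,\qquad\int_0^1e\dd x=0 .
\end{equation}
Then $\exp(st)(F,e)$ solves the linearization of \eqref{vlasov}--\eqref{bc}.

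\begin{theorem}[Linear instability]\label{thm:linear}
Let $V\in\RR$ and $N\geq1$. There is a regular admissible profile $g$, of class $C^\infty$ and with bounded support, such that:
\begin{itemize}
\item[a)] its stationary solution has at least $N$ distinct unstable eigenvalues;
\item[b)] for every $M$ there is $\eta>0$ such that the same holds for all admissible profiles $\tilde g\le M$ with $\|\tilde g-g\|_{L^1}<\eta$.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item By b), the flat parts of $g$ play no role. For instance, we may add a small half-Maxwellian to get a smooth, positive and strictly decreasing profile.
\item The proof works for every $\chi$. If $\chi$ is a Dirac mass, b) shows that a sum of two Fermi--Dirac profiles $c_i/(1+\exp(\beta(v^2-u_i^2)))$ can be unstable.
\item The profile $g$ comes from the isotropic source $g_3(r)=-g'(r)/(2\pi r)$. By contrast, no isotropic homogeneous equilibrium in three dimensions has a growing mode \cite{Penrose}.
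\item The theorem does not decide the stability of the pure half-Maxwellian.
\end{itemize}
\end{remark}

\subsection{The dispersion relation}\label{sec:disp}

Given $e$, we solve on each contour $w$ the equation
\begin{equation}\label{heq}
h'+\frac{s}{w}\,h=e
\end{equation}
in the direction of the flow. For the upper contours and the separatrix this gives
\begin{equation}\label{hform}
h_u^+(x)=\int_0^x\exp\Big(-s\int_y^x\frac{\mathrm dx'}{w_u^+}\Big)e(y)\dd y,\qquad
h_*(x)=\int_{x_*}^x\exp\Big(-s\int_y^x\frac{\mathrm dx'}{w_*}\Big)e(y)\dd y .
\end{equation}
The inner integrals are travel times, so they are nonnegative. The exponential is zero when the travel time is infinite. If $u\ge u_*$ we put $h_u^-=h_*$. If $u<u_*$, we let $h_u^-$ solve \eqref{heq} on $w_u^-$ with $h_u^-(x_u)=h_u^+(x_u)$, and we extend $h_u^\pm$ by zero beyond $x_u$. The perturbation of the current is
\[
\J(s)e=\int(h_u^+-h_u^-)\dd\nu(u).
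\]
This is an integral operator whose kernel is bounded by $3|\nu|$. It is holomorphic in $\re s>0$. For a regular profile, it is defined and satisfies the same bound on $\re s\geq0$. When $s+\J(s)$ is invertible on $L^2$, we define the \emph{impedance}
\[
Z(s)=\int(s+\J(s))^{-1}1\dd x .
\]

\begin{lemma}\label{lem:disp}
If $\re s>0$ and $Z(s)=0$, then $s$ is an unstable eigenvalue.
\end{lemma}

\begin{proof}
Let $e=(s+\J(s))^{-1}1$. It is nonzero and has zero mean. Set
\[
F=\int\Big(\frac{h_u^+}{w_u^+}\,\delta_{v=w_u^+}-\frac{h_u^-}{w_u^-}\,\delta_{v=w_u^-}\Big)\dd\nu(u).
\]
Young's inequality in the travel time gives $\int|h/w|\dd x\le2\|e\|_{L^1}/\re s$ on each contour, so $F$ is a finite measure. Since $ww'=E^\infty$, equation \eqref{heq} says that $(s+v\partial_x+E^\infty\partial_v)(\frac hw\delta_{v=w})=e\,\delta_{v=w}$. The boundary terms at a turning point $x_u$ cancel, and $h_u^+(0)=0$. By \eqref{layers}, $F$ therefore solves the first equation in \eqref{linearized} with no incoming flux. Integrating it in $v$ gives $s\int F\dd v=-(\J(s)e)'=se'$.
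\end{proof}

\begin{remark}
The energy balance shows where monotonicity fails to help. By \eqref{heq}, $\re(\bar eh)=\frac12(|h|^2)'+\re s\,|h|^2/w$. For the mode above $\int\bar e\,(se+\J(s)e)=0$, and hence
\begin{multline*}
2\re s\Big[\int|e|^2\dd x+\iint\Big(\frac{|h_u^+|^2}{w_u^+}-\frac{|h_u^-|^2}{w_u^-}\Big)\dd x\dd\nu\Big]\\
+\int\big(|h_u^-(0)|^2+|h_u^+(1)|^2-|h_u^-(1)|^2\big)\dd\nu=0 .
\end{multline*}
This is a form of the kinetic power theorem of microwave electronics. The only negative terms come from the part of the separatrix between the barrier and the anode. In particular, there is no such mode when $x_*=1$.
\end{remark}

\subsection{The limit of a long delay}\label{sec:limit}

We now take the family of Section \ref{sec:family}, and write $\J_\delta$ and $Z_\delta$. Uniformly on $[-A,B]$, we have $r_\delta(w)=1+|w|-w+O(\delta)$. Hence
\[
\Theta_\delta=\Theta_0+O(\delta),\qquad \Theta_0(w)=1\ \ (w\geq0),\qquad\Theta_0(w)=\sqrt{1+4|w|/3}\ \ (w\le0).
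\]
The limit gap is $[-a,b]$, where $a+a^2/3=A$ and $b=B$. There $w_*(x)=x$ for $x\ge0$, and $|w_*(x)|=|x|+x^2/3$ for $x\le0$. For $x<0$ set
\[
q(x)=\frac{|x|}{3+|x|},\qquad\text{so that}\qquad(\log q)'=-\frac1{|w_*|}.
\]
Define the delay $T_\delta=\log(12/\delta^2)$, and the operator
\begin{equation}\label{J0}
\J_0(s,z)e(x)=
\begin{cases}
\displaystyle\int_{-a}^x\Big(\frac{q(x)}{q(y)}\Big)^se(y)\dd y+\int_x^0\Big(\frac{q(y)}{q(x)}\Big)^se(y)\dd y,&x<0,\\[3mm]
\displaystyle z\,x^{-s}\int_{-a}^0q(y)^{-s}e(y)\dd y,&x>0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $\delta_n\to0$, $\re s_n\geq0$, $s_n\to s\in i\RR$ and $\exp(-s_nT_{\delta_n})\to z$. Then $\J_{\delta_n}(s_n)\to\J_0(s,z)$ in the operator norm of $L^2$.
\end{lemma}

\begin{proof}
The kernels are uniformly bounded, so it suffices to prove that they converge almost everywhere. The fast part has mass $\delta$ and does not contribute. Along a slow contour, where $p\in[\delta,\delta+\delta^2]$, the travel time between the points with coordinates $w_1<w_2$ is
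\begin{equation}\label{travel}
\int_{w_1}^{w_2}\frac{\mathrm dw}{\Theta_\delta(w)\sqrt{p^2+w^2}} .
\end{equation}
If $w_1w_2>0$, this tends to $\int_{w_1}^{w_2}\mathrm dw/(\Theta_0|w|)$, and so does the travel time along the separatrix. On the left of the barrier we get the first line of \eqref{J0}. On the right of the barrier, the contributions of the points $y>0$ to $h_u^+$ and to $h_*$ cancel.

Now let $w_1=w_*(y)<0<w_2=x$. Replacing $\Theta_\delta$ by $\Theta_0$ changes \eqref{travel} by $O(\delta|\log\delta|)$. Moreover,
\[
\int_{w_1}^{w_2}\frac{\mathrm dw}{\sqrt{p^2+w^2}}=\log\frac{4|w_1|x}{\delta^2}+o(1),\qquad
\int_{w_1}^0\frac{\Theta_0^{-1}-1}{\sqrt{p^2+w^2}}\dd w=\log\frac{3q(y)}{|w_1|}+o(1).
\]
So \eqref{travel} equals $T_\delta+\log q(y)+\log x+o(1)$. This gives the second line of \eqref{J0}.
\end{proof}

\subsection{The solution of the limit problem}\label{sec:explicit}

Put $C=1+2a/3$ and $q_a=q(-a)$, and define
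\begin{gather}
\Delta(s)=8s^3+12Cs^2+(9C^2-5)s+3C(C^2-1),\qquad
\kappa(s)=\frac{3(C^2-1)(C+s)}{\Delta(s)},\nonumber\\
Y(s)=a\,\frac{2C(C+1)+(C+1)(5C+3)s+(12C+8)s^2+8s^3}{(1+s)\Delta(s)} .\label{Y}
\end{gather}
Expanding the square, we find
\begin{equation}\label{modDelta}
|\Delta(i\omega)|^2=9(C^2-1)^2(C^2+\omega^2)+16\omega^2(1+\omega^2)(1+4\omega^2).
\end{equation}
Thus $\Delta\ne0$ and $0<|\kappa|\le1$ on the imaginary axis.

\begin{lemma}[The limit impedance]\label{lem:explicit}
Let $s\in i\RR\setminus\{0\}$ and $z\in\mathbb C$. Then $s+\J_0(s,z)$ is invertible on $L^2(-a,b)$, and
\[
Z_0(s,z):=\int_{-a}^b(s+\J_0(s,z))^{-1}1\dd x
=Y(s)+\frac bs-z\,\frac bs\,\frac{\kappa(s)(1+2s)}{(bq_a)^s(1-s)^2}.
\]
\end{lemma}

\begin{proof}
Let $e\in L^2$ satisfy $se+j=\iota$, where $j=\J_0(s,z)e$ and $\iota$ is a constant. On $(-a,0)$, call $h^+$ and $-h^-$ the two integrals in \eqref{J0}, so that $j=h^+-h^-$. With $D=q\partial_q=-|w_*|\partial_x$, we have
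\[
(s-D)h^+=|w_*|e,\qquad(s+D)h^-=-|w_*|e,\qquad h^+(-a)=0,\qquad h^-(0^-)=0 .
\]
The sum of the two equations gives $2sh^\pm=Dj\pm sj$. Their difference then gives
\begin{equation}\label{ode}
D^2j-s^2j-2|w_*|j=-2\iota|w_*| .
\end{equation}
This is a solvable equation of P\"oschl--Teller type. Let $c=(1+q)/(1-q)=1+2|x|/3$. Then $Dc=(c^2-1)/2$ and $|w_*|=\frac34(c^2-1)$, so that $D^2|w_*|=|w_*|+2|w_*|^2$. Hence $-2\iota|w_*|/(1-s^2)$ solves \eqref{ode}. A function $q^sS(c)$ solves the homogeneous equation if $\frac12(c^2-1)S''+(c+2s)S'=3S$, and this holds for
\[
S_s(c)=3c^2+6sc+4s^2-1,\qquad S_s(1)=2(1+s)(1+2s)\neq0 .
\]
So $q^sS_s$ and $q^{-s}S_{-s}$ span the homogeneous solutions. Since $|q^{-s}|=1$, the condition $Dj-sj\to0$ as $q\to0$ excludes the second one. At $c=C$ we have
\[
(D+s)(q^sS_s)=q_a^s\Delta(s),\qquad (D+s)|w_*|=\tfrac34(C^2-1)(C+s).
\]
The condition $h^+(-a)=0$ therefore yields
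\[
j=\frac{\iota}{2(1-s^2)}\Big[\kappa(s)\,(q/q_a)^sS_s(c)-3(c^2-1)\Big]\qquad\text{on }(-a,0).
\]
It follows that
\[
R:=\int_{-a}^0q^{-s}e\dd y=\lim_{q\to0}q^{-s}h^+=\iota\,\kappa(s)\,q_a^{-s}\,\frac{1+2s}{1-s},
\]
and $e=(\iota-zRx^{-s})/s$ on $(0,b)$. If $\iota=0$, we get $e=0$. Since $\J_0$ is compact, this proves invertibility.

Take $\iota=1$. Then $\int_0^be\dd x=\frac bs\big(1-zRb^{-s}/(1-s)\big)$. On the left, $|\mathrm dx|=\frac32\mathrm dc$, and $q^s(c^2-1)(c+2s)$ is a primitive of $q^sS_s$ with respect to $c$. Hence
\[
\int_{-a}^0e\dd x=\frac as-\frac{3}{4s(1-s^2)}\Big[\kappa(s)(C^2-1)(C+2s)-(C-1)^2(C+2)\Big].
\]
Over a common denominator, with $a=\frac32(C-1)$, this is \eqref{Y}.
\end{proof}

\begin{lemma}[The gain]\label{lem:gain}
There is $A_0$ such that, for all $A,B\geq A_0$ and $s\in i\RR\setminus\{0\}$, we have $Y(s)+b/s\ne0$ and
\begin{equation}\label{gain}
Z_0(s,z)=\Big(Y(s)+\frac bs\Big)\big(1-zG(s)\big),\qquad
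G(s)=\frac{\kappa(s)\,(1+2s)\,(bq_a)^{-s}}{(1+sY(s)/b)(1-s)^2}\neq0 .
\end{equation}
Moreover $|G(i)|>1$, and $|G(i\omega)|<1$ for all $\omega\geq2$.
\end{lemma}

\begin{proof}
We first show that $\re(sY(s))\geq-2$ on the imaginary axis when $C$ is large. As $C\to\infty$, the coefficients of the numerator in \eqref{Y} are asymptotic to $2C^2,5C^2,12C,8$. Those of $(1+s)\Delta$ are asymptotic to $3C^3,3C^3,9C^2,12C,8$. Multiplying out, we get
\[
\re\big(i\omega Y(i\omega)\big)=a\,\frac{c_1\omega^2+c_2\omega^4+c_3\omega^6+64\omega^8}{(1+\omega^2)|\Delta(i\omega)|^2},
\qquad c_1\sim-9C^5,\quad c_2\sim9C^4,\quad c_3\sim32C^2 .
\]
For large $C$ only $c_1$ is negative. By \eqref{modDelta} the right-hand side is then at least $ac_1/(9C^2(C^2-1)^2)$, which tends to $-3/2$.

Thus $|1+sY/b|\geq1-2/b$, and \eqref{gain} follows from Lemma \ref{lem:explicit}. We have
\[
|G(i\omega)|^2=\frac{|\kappa(i\omega)|^2}{|1+i\omega Y(i\omega)/b|^2}\cdot\frac{1+4\omega^2}{(1+\omega^2)^2}.
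\]
For $\omega\geq2$ this is at most $\frac{17}{25}(1-2/b)^{-2}$, which is less than $1$ for large $b$. As $A\to\infty$, $\kappa(i)\to1$ and $Y(i)\to(2+5i)/(2+2i)$. Hence $|G(i)|^2\to5/4$ as $A,B\to\infty$.
\end{proof}

From now on we fix $A,B\geq A_0$ with $\sgn(B-A)=\sgn V$, and we take $\chi$ with a density in $C_c^\infty(0,1)$.

\subsection{The proof of linear instability}

\emph{Proof of a).} Choose $\delta_n$ so that $T_{\delta_n}=2\pi n$. For $\re\zeta>0$ set $s_n(\zeta)=i+\zeta/(2\pi n)$. Then $\re s_n>0$, $s_n\to i$ and $\exp(-s_nT_{\delta_n})=\exp(-\zeta)$. By Lemmas \ref{lem:limit}--\ref{lem:gain}, on any bounded open subset of $\{\re\zeta>0\}$ the function $Z_{\delta_n}(s_n(\zeta))$ is defined and holomorphic for large $n$, and it converges uniformly to
\[
\big(Y(i)-ib\big)\big(1-G(i)\exp(-\zeta)\big).
\]
This limit has infinitely many simple zeros, all with real part $\log|G(i)|>0$. By Hurwitz's theorem, $Z_{\delta_n}$ has at least $N$ distinct isolated zeros in $\re s>0$ when $n$ is large. They are unstable eigenvalues by Lemma \ref{lem:disp}. We fix such an $n$, and let $g$ be the profile obtained by rescaling $g_{\delta_n}$ to the gap $[0,1]$ and the voltage $V$.

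\emph{Proof of b).} Let $g_k\le M$ be admissible profiles which converge to $g$ in $L^1$, and let $\J_k$ be their operators. We claim that $\J_k(s)\to\J(s)$ in norm, locally uniformly in $\re s>0$. Again it suffices to check that the kernels converge almost everywhere.

Fix $x,y\in(0,1)\setminus\{x_*\}$, and $u_1$ between $u_*$ and $\min\supp\nu$. The potentials converge uniformly by Proposition \ref{prop:stat}, and so their minimum points converge too. Since $\min_{[0,x]}\phi^\infty<0$, there is $u_0\in(0,u_*)$ such that the layers with $u\le u_0$ do not reach $x$ when $k$ is large. By monotonicity, $g_k\to g$ at each continuity point of $g$. Hence $\nu_k((u_0,u_1])\to0$, and $\nu_k\to\nu$ narrowly on $(u_1,\infty)$. The travel times from $y$ to $x$ in \eqref{hform} converge, uniformly in $u>u_1$. This proves the claim.

Consequently the impedances of the $g_k$ are defined near the $N$ zeros found above, and they converge to $Z$ there. Hurwitz's theorem and Lemma \ref{lem:disp} give $N$ unstable eigenvalues for all large $k$. \qed

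\section{Nonlinear instability}\label{sec:nonlin}

In this section $g$ is regular. We look for solutions of \eqref{vlasov}--\eqref{bc} of the form
\begin{equation}\label{ansatz}
E=E^\infty+e,\qquad f(t,x,v)=\int\mathbf 1_{w_*(x)+y_*(t,x)<v<w_u^+(x)+y_u(t,x)}\dd\nu(u),
\end{equation}
where the displacements $y_*,y_u$ are small and Lipschitz continuous. Suppose that the displacement $y$ of each contour $w$ solves
\begin{equation}\label{burgers}
\partial_ty+\partial_x\big(wy+\tfrac12y^2\big)=e,\qquad y(t,0)=0\ \text{ if }w=w_u^+ .
\end{equation}
Then the curves $v=w+y$ are carried by the characteristics of $E$, so $f$ is constant along these characteristics. The boundary conditions on $f$ hold because $w_*+y_*$ is negative at $x=0$ and positive at $x=1$. Let $P$ be the operator which subtracts the mean in $x$. The Poisson equation and the condition on the voltage reduce to
\begin{equation}\label{fixed}
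e=\N(e):=P\int_0^x\!\!\int(y_u-y_*)\dd\nu(u)\dd x'.
\end{equation}

\begin{theorem}[Nonlinear instability]\label{thm:nonlinear}
Let $V\in\RR$.
\begin{itemize}
\item[a)] \emph{Escape from the stationary solution.} For the profile $g$ of Theorem \ref{thm:linear}, there are $\mu,K>0$ and a solution of \eqref{vlasov}--\eqref{bc} for $t\le0$, of the form \eqref{ansatz}, such that $E(0)\ne E^\infty$ and
\[
\|f(t)-f^\infty\|_{L^1}+\|E(t)-E^\infty\|_{C^1}\le K\exp(\mu t),\qquad t\le0 .
\]
\item[b)] \emph{Permanent oscillations.} There is a regular admissible profile, of class $C^\infty$ and with bounded support, for which \eqref{vlasov}--\eqref{bc} has a solution of the form \eqref{ansatz} which is periodic in time and whose field is not stationary.
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Part a) implies instability in the sense of Lyapunov. The initial datum $f(-t)$ is within $K\exp(-\mu t)$ of $f^\infty$, and after the time $t$ its field is at the fixed distance $\|E(0)-E^\infty\|_{L^1}$ from $E^\infty$.
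\item Part b) shows that, for a nonincreasing profile, solutions need not converge to the unique stationary solution.
\end{itemize}
\end{remark}

\subsection{The contours in a given field}

Let time range over $(-\infty,0]$ or over $\RR$. For $e$ bounded and continuous in time with values in $C^1[0,1]$, put $|e|_t=\sup_{t'\le t}\|e(t')\|_{C^1}$. We denote by $y^{\rm lin}$ the bounded solution of \eqref{burgers} without the term $\frac12y^2$. Below, $K$ is a constant which depends only on the stationary solution.

\begin{lemma}\label{lem:contours}
There is $\varepsilon_0>0$ such that, if $\sup_t|e|_t\le\varepsilon_0$, then for each contour \eqref{burgers} has a unique Lipschitz solution $y=y[e]$ with $\sup_t\|y(t)\|_{W^{1,\infty}}\le K\varepsilon_0$. Moreover:
\begin{itemize}
\item[a)] $\|y^{\rm lin}(t)\|_\infty\le K\sup_{t'\le t}\|e(t')\|_\infty$ and $\|y[e](t)-y[\tilde e](t)\|_\infty\le K\sup_{t'\le t}\|(e-\tilde e)(t')\|_\infty$;
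\item[b)] up to time $t$, the functions $y,y^{\rm lin}$ and their first derivatives are bounded by $K|e|_t$;
\item[c)] $\|y(t)-y^{\rm lin}(t)\|_\infty\le K|e|_t^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\bar y$ small in $L^\infty_tW^{1,\infty}_x$, consider the linear equation
\begin{equation}\label{transport}
\partial_ty+(w+\bar y)\partial_xy+w'y=S .
\end{equation}
If $w=w_u^+$, the speed $w+\bar y$ is bounded below. Backward characteristics then reach $x=0$, where $y=0$, in a uniformly bounded time. If $w=w_*$, the speed points outwards at both ends. Backward characteristics then stay in $[0,1]$, and the solution is damped at the rate $w_*'\ge\min w_*'>0$. In both cases, integration along the characteristics gives a unique bounded solution, and
\begin{equation}\label{sup}
\|y(t)\|_\infty\le K\sup_{t'\le t}\|S(t')\|_\infty .
\end{equation}
If $\bar y$ and $S$ are $C^1$ in $x$, so is $y$. The derivative $\partial_xy$ solves an equation of the same form, with damping $2w'+\partial_x\bar y$ and source $\partial_xS-w''y$. When $w=w_u^+$, its boundary value is $S/(w+\bar y)$. Hence $|y|_t\le K|S|_t$.

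Let $y^0=0$, and let $y^{n+1}$ solve \eqref{transport} with $\bar y=y^n$ and $S=e$. Then $y^1=y^{\rm lin}$ and $|y^n|_t\le K|e|_t$. The difference $y^{n+1}-y^n$ solves \eqref{transport} with the source $-(y^n-y^{n-1})\partial_xy^n$. By \eqref{sup}, the sequence converges uniformly if $\varepsilon_0$ is small. The limit solves \eqref{burgers}, and the equation bounds its time derivative. This gives existence and b).

The difference of two solutions $y,\tilde y$ solves \eqref{transport} with $\bar y=y$ and $S=e-\tilde e-(y-\tilde y)\partial_x\tilde y$. This gives uniqueness and a). Finally, $y-y^{\rm lin}$ solves \eqref{transport} with $\bar y=0$ and $S=-y\partial_xy$, which gives c).
\end{proof}

Let $\A e$ be the right-hand side of \eqref{fixed} with $y^{\rm lin}$ in place of $y$, and let $\Q(e)=\N(e)-\A e$. The lemma yields
\begin{equation}\label{AQ}
|\A e|_t\le K\sup_{t'\le t}\|e(t')\|_\infty,\qquad
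|\Q(e)|_t\le K|e|_t^2,\qquad|\Q(e)-\Q(\tilde e)|_t\le K|e-\tilde e|_t .
\end{equation}
It also yields a gain of regularity:
\begin{equation}\label{compact}
\text{up to time $t$, $\ \partial_x\A e$ and $\partial_x\Q(e)$ are Lipschitz in both variables, with constant $K|e|_t$.}
\end{equation}

\subsection{The linear equation for the field}

If $e=\exp(st)\hat e(x)$ with $\re s\geq0$, then $y^{\rm lin}=\exp(st)h/w$, with $h$ as in \eqref{hform}. So $\A e=\exp(st)\A(s)\hat e$, where $\A(s)$ maps $C[0,1]$ into $C^1[0,1]$ and is therefore compact. By \eqref{heq}, for $s\ne0$,
\begin{equation}\label{symbol}
\A(s)=-s^{-1}P\J(s),\qquad\|\A(s)\|_{L^2\to C[0,1]}\le6|\nu|/|s| .
\end{equation}
In particular, if $s+\J(s)$ is invertible, then $1-\A(s)$ is invertible if and only if $Z(s)\neq0$. The zero frequency needs a separate argument.

\begin{lemma}\label{lem:static}
The operator $1-\A(0)$ is invertible on $C[0,1]$.
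\end{lemma}

\begin{proof}
Let $e=\A(0)e$ be real, and put $\psi(x)=\int_0^xe$. Then $\psi(0)=\psi(1)=0$, and we may assume $\psi(x_*)\geq0$. Here $h_u^+=\psi$ and $h_*=\xi:=\psi-\psi(x_*)$. With $E=E^\infty$, we have
\[
\xi''=\int\Big(\frac\psi{w_u^+}-\frac\xi{w_*}\Big)\dd\nu,\qquad E''=E\int\Big(\frac1{w_u^+}-\frac1{w_*}\Big)\dd\nu .
\]
Hence $(\xi'E-\xi E')'=\psi(x_*)E\int\mathrm d\nu/w_u^+$. The function $\xi'E-\xi E'$ vanishes at $x_*$, and $E$ has the sign of $x-x_*$. So this function is nonnegative. The quotient $\xi/E$ is continuous because $E'(x_*)>0$, and it is therefore nondecreasing. It is nonnegative at $0$ and nonpositive at $1$. Thus $\xi=0$ and $e=0$.
\end{proof}

Let $\Lambda$ be the supremum of $0$ and of the real parts of those $s$, with $\re s>0$, for which $1-\A(s)$ is not invertible. It is finite by \eqref{symbol}. Let $X_\gamma$ be the space of continuous functions $e:(-\infty,0]\to C^1[0,1]$ with finite norm $\sup_t\exp(-\gamma t)\|e(t)\|_{C^1}$.

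\begin{lemma}\label{lem:inverse}
There is a linear operator $\mathcal L$, bounded on $X_\gamma$ for every $\gamma>\Lambda$, such that $(1-\A)\mathcal L=1$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{resolvent}
(1-\A(s))^{-1}=1+\A(s)+\A(s)^2(1-\A(s))^{-1}.
\end{equation}
As an operator on $C[0,1]$, the last term is holomorphic in $\re s>\Lambda$. It is $O(|s|^{-2})$ in $\re s\geq\gamma'$ for each $\gamma'>\Lambda$. It is thus the Laplace transform of a continuous kernel $\mathcal K(t)$, which vanishes for $t\le0$ and is $O(\exp(\gamma't))$. Set $\mathcal Lr=r+\A r+\mathcal K*r$. Taking $\gamma'<\gamma$, we get $\|\mathcal Lr(t)\|_\infty\le K_\gamma\exp(\gamma t)\|r\|_{X_\gamma}$. Extend $r$ continuously so that it vanishes for $t\ge1$, and take two-sided Laplace transforms in the strip $\gamma'<\re s<\gamma$. Then \eqref{resolvent} gives $\mathcal Lr=r+\A\mathcal Lr$. The bound in $C^1$ now follows from \eqref{AQ}.
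\end{proof}

\subsection{The escaping solution}

We prove Theorem \ref{thm:nonlinear} a) by the Lyapunov--Perron method. For our profile $Z$ has a zero in $\re s>0$, so $\Lambda>0$. Choose $\lambda$ such that $1-\A(\lambda)$ is not invertible and $\mu:=\re\lambda>\Lambda/2$. Choose $\hat e=\A(\lambda)\hat e$ with $\re\hat e\neq0$. For $\varepsilon>0$, the function $e_\varepsilon=\varepsilon\re(\exp(\lambda t)\hat e)$ satisfies $\A e_\varepsilon=e_\varepsilon$. On the ball $\mathcal B=\{\|r\|_{X_{2\mu}}\le\varepsilon\}$ define
\[
\Psi(r)=\mathcal L\Q(e_\varepsilon+r).
\]
Since $|e_\varepsilon+r|_t\le K\varepsilon\exp(\mu t)$, we have $\|\Psi(r)\|_{X_{2\mu}}\le K\varepsilon^2$. So $\Psi$ maps $\mathcal B$ into itself when $\varepsilon$ is small.

Fix $\gamma\in(\Lambda,2\mu)$. The ball $\mathcal B$ is closed and convex in $X_\gamma$, and $\Psi$ is continuous for this norm by \eqref{AQ}. Since $\Psi(r)=\Q(e_\varepsilon+r)+\A\Psi(r)$, property \eqref{compact} and the decay rate $2\mu>\gamma$ show that $\Psi(\mathcal B)$ is relatively compact in $X_\gamma$. Schauder's theorem gives a fixed point $r$.

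Then $e=e_\varepsilon+r$ solves \eqref{fixed}, and $e(0)=\varepsilon\re\hat e+O(\varepsilon^2)\neq0$. By Lemma \ref{lem:contours}, the displacements are $O(\exp(\mu t))$, and hence so is $\|f(t)-f^\infty\|_{L^1}$. \qed

\subsection{The periodic solution}

We prove Theorem \ref{thm:nonlinear} b). We return to the family $g_\delta$, and we treat the frequency and $\delta$ as unknowns, as in a Hopf bifurcation. They will be found by a sign argument of Poincar\'e--Miranda type.

\emph{Step 1: The parameters.} Let $\ell(\omega)$ be a continuous logarithm of $G(i\omega)$ on $[1,2]$. By Lemma \ref{lem:gain}, $\re\ell(1)>0>\re\ell(2)$. Given a large integer $n$ and $(\omega,\vartheta)\in\mathcal R=[1,2]\times[-1,1]$, define $\delta$ by
\[
\omega T_\delta=2\pi n+\im\ell(\omega)-\vartheta .
\]
Then $\exp(-i\omega T_\delta)G(i\omega)=\exp(\re\ell(\omega)+i\vartheta)$. With the principal logarithm, put
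\[
H_\omega(\zeta)=\operatorname{Log}\Big(1-\frac{\zeta}{Y(i\omega)+b/(i\omega)}\Big).
\]
By Lemmas \ref{lem:limit}--\ref{lem:gain}, $i\omega+\J_\delta(i\omega)$ is invertible for large $n$, and $H_\omega(Z_\delta(i\omega))\to\re\ell(\omega)+i\vartheta$ uniformly on $\mathcal R$. So for large $n$, the function $H=H_\omega(Z_\delta(i\omega))$ satisfies
\begin{equation}\label{signs}
\re H>0\text{ if }\omega=1,\qquad\re H<0\text{ if }\omega=2,\qquad\pm\im H>0\text{ if }\vartheta=\pm1 .
\end{equation}

\emph{Step 2: The other harmonics.} We claim that, for large $n$, $1-\A_\delta(ik\omega)$ is invertible for all $(\omega,\vartheta)\in\mathcal R$ and all integers $k\neq\pm1$. For $k=0$ this is Lemma \ref{lem:static}. By conjugation it remains to treat $k\geq2$, so that $k\omega\geq2$. The masses $|\nu_\delta|$ and the lengths $|I_\delta|$ are bounded. Hence \eqref{symbol} settles the case $k\omega\geq\Omega$, with $\Omega$ independent of $\delta$. For $2\le\omega'\le\Omega$ and $|z|=1$ we have $Z_0(i\omega',z)\neq0$, because $|G(i\omega')|<1$. By Lemma \ref{lem:limit} and compactness, $Z_\delta(i\omega')$ is then defined and nonzero on this range for small $\delta$. The claim follows.

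We fix such an $n$, so that $\delta$ ranges over a compact subset of $(0,1/2)$. All estimates of this section are uniform there. In the coordinate $w$, the operator $\A_\delta(ik\omega)$ is continuous in $(\omega,\vartheta)$ for the norm of operators on $L^2$ if $k\neq0$, and on continuous functions if $k=0$. Together with \eqref{symbol}, this shows that the inverses are bounded on continuous functions, uniformly in $k\neq\pm1$ and in $(\omega,\vartheta)$.

\emph{Step 3: The map.} Let $e$ be real, small and $2\pi/\omega$-periodic. By uniqueness in Lemma \ref{lem:contours}, $\Q(e)$ is periodic. Let $\Q_k$ be its Fourier coefficients. For $\varepsilon>0$, let $\tilde e$ be the real periodic function with coefficients
\[
\tilde e_1=(i\omega+\J_\delta(i\omega))^{-1}(\varepsilon+i\omega\Q_1),\qquad
\tilde e_k=(1-\A_\delta(ik\omega))^{-1}\Q_k\quad(k\neq\pm1).
\]
In \eqref{resolvent}, the first two terms act boundedly on continuous periodic functions, and the third is $O(k^{-2})$. So $\tilde e$ is continuous. By \eqref{symbol} and $P\Q_1=\Q_1$, it satisfies
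\begin{equation}\label{pereq}
\tilde e=\Q(e)+\A\tilde e+\frac2{|I_\delta|}\re\Big(\exp(i\omega t)\int_{I_\delta}\tilde e_1\dd x\Big).
\end{equation}
By \eqref{AQ}, $\sup_t|\tilde e|_t\le K_1(\varepsilon+\sup_t|e|_t^2)$ for some constant $K_1$. For small $\varepsilon$, the ball $\mathcal B=\{\sup_t|e|_t\le2K_1\varepsilon\}$ is therefore mapped into itself. On this ball,
\[
\varepsilon^{-1}\int_{I_\delta}\tilde e_1\dd x=Z_\delta(i\omega)+O(\varepsilon).
\]
Hence $\tilde H=H_\omega\big(\varepsilon^{-1}\int\tilde e_1\dd x\big)$ is well defined and satisfies \eqref{signs} when $\varepsilon$ is small.

\emph{Step 4: Conclusion.} In the variables $(\omega t,w)$, the ball $\mathcal B$ is a fixed convex set of functions of period $2\pi$. Let $\Pi$ be the nearest point projection of $\RR^2$ onto $\mathcal R$. Consider the map
\[
(e,\omega,\vartheta)\longmapsto\big(\tilde e,\ \Pi(\omega+\re\tilde H,\ \vartheta-\im\tilde H)\big)
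\]
of $\mathcal B\times\mathcal R$ into itself. Its image is relatively compact by \eqref{pereq} and \eqref{compact}. It is also continuous. Indeed, along a convergent sequence of arguments, the displacements converge by Ascoli's theorem and the uniqueness in Lemma \ref{lem:contours}. Each $\tilde e_k$ then converges, and compactness gives the convergence of $\tilde e$.

Schauder's theorem provides a fixed point. By \eqref{signs}, $(\omega,\vartheta)$ cannot lie on the boundary of $\mathcal R$. So $\tilde H=0$, that is, $\int e_1\dd x=0$. Equation \eqref{pereq} now reads $e=\N(e)$, and \eqref{ansatz} is a periodic solution for the profile $g_\delta$. Its field is not stationary, since
\[
e_1=\varepsilon\,(i\omega+\J_\delta(i\omega))^{-1}1+O(\varepsilon^2)\neq0 .
\]
Rescaling to the gap $[0,1]$ and the voltage $V$ completes the proof. \qed

\begin{thebibliography}{99}
\small
\bibitem{Badsi} M. Badsi, \emph{Linear and non linear stability for the kinetic plasma sheath on a bounded interval}, arXiv:2407.14079.
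\bibitem{BA} N. Ben Abdallah, \emph{Weak solutions of the initial-boundary value problem for the Vlasov--Poisson system}, Math. Methods Appl. Sci., 17 (1994), pp.~451--476.
\bibitem{BD} N. Ben Abdallah and J. Dolbeault, \emph{Relative entropies for kinetic equations in bounded domains (irreversibility, stationary solutions, uniqueness)}, Arch. Ration. Mech. Anal., 168 (2003), pp.~253--298.
\bibitem{BF} P. Bertrand and M. R. Feix, \emph{Non linear electron plasma oscillation: the ``water bag model''}, Phys. Lett. A, 28 (1968), pp.~68--69.
\bibitem{BB} C. K. Birdsall and W. B. Bridges, \emph{Electron Dynamics of Diode Regions}, Academic Press, New York, 1966.
\bibitem{Bostan} M. Bostan, \emph{Existence and uniqueness of the mild solution for the 1D Vlasov--Poisson initial-boundary value problem}, SIAM J. Math. Anal., 37 (2005), pp.~156--188.
\bibitem{BP} M. Bostan and F. Poupaud, \emph{Periodic solutions of the Vlasov--Poisson system with boundary conditions}, Math. Models Methods Appl. Sci., 10 (2000), pp.~651--672.
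\bibitem{Gardner} C. S. Gardner, \emph{Bound on the energy available from a plasma}, Phys. Fluids, 6 (1963), pp.~839--840.
\bibitem{GHM} O. Glass, D. Han-Kwan and A. Moussa, \emph{The Vlasov--Navier--Stokes system in a 2D pipe: existence and stability of regular equilibria}, Arch. Ration. Mech. Anal., 230 (2018), pp.~593--639.
\bibitem{GR} C. Greengard and P.-A. Raviart, \emph{A boundary-value problem for the stationary Vlasov--Poisson equations: the plane diode}, Comm. Pure Appl. Math., 43 (1990), pp.~473--507.
\bibitem{GSZ} Y. Guo, C.-W. Shu and T. Zhou, \emph{The dynamics of a plane diode}, SIAM J. Math. Anal., 35 (2004), pp.~1617--1635.
\bibitem{Kim} C. Kim, \emph{Nonlinear asymptotic stability of inhomogeneous steady solutions to boundary problems of Vlasov--Poisson equation}, arXiv:2210.00677.
\bibitem{Langmuir} I. Langmuir, \emph{The effect of space charge and initial velocities on the potential distribution and thermionic current between parallel plane electrodes}, Phys. Rev., 21 (1923), pp.~419--435.
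\bibitem{LWY} M. Lichtner, M. Wolfrum and S. Yanchuk, \emph{The spectrum of delay differential equations with large delay}, SIAM J. Math. Anal., 43 (2011), pp.~788--802.
\bibitem{LB} F. B. Llewellyn and A. E. Bowen, \emph{The production of ultra-high-frequency oscillations by means of diodes}, Bell System Tech. J., 18 (1939), pp.~280--291.
\bibitem{Penrose} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids, 3 (1960), pp.~258--265.
\bibitem{RS} M. S. Rosin and H. Sun, \emph{Stability and energetics of Bursian diodes}, Phys. Rev. E, 87 (2013), 043114.
\bibitem{STZ} M. Suzuki, M. Takayama and K. Z. Zhang, \emph{Nonlinear stability and instability of plasma boundary layers}, arXiv:2208.07326.
\end{thebibliography}

\end{document}
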